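\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem*{known}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Closed ideals of Beurling algebras]{Closed ideals of Beurling algebras:\\ the sharp failure of spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\small Abstract}{\small
Let $\A_\alpha$ be the Beurling algebra of functions on the circle with
$\sum|\widehat f(\xi)|(1+|\xi|)^\alpha<\infty$. We prove that spectral synthesis fails in $\A_\alpha$ for every $\alpha>0$, even when derivatives are taken into account. More precisely, for $\beta\ge\alpha$, the $s$-th powers of functions of $\A_\beta$ are always synthesizable in $\A_\alpha$ if and only if $s\beta\geq\alpha+1/2$. It follows that the Beurling--Rudin description of closed ideals fails in each analytic algebra $\A_\alpha^+$. We show that it holds up to a fixed power. For $1/2<\alpha\le1$ the optimal power is the square.}

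\section{Introduction}

Let $\D$ be the open unit disc. We identify its boundary $\T$ with $\R/\Z$ through $z=e(x)=e^{2\pi ix}$. For $\alpha\geq0$, consider the Beurling algebra
$$\A_\alpha=\Big\{f\in C(\T):\ \|f\|_\alpha=\sum_{\xi\in\Z}|\widehat f(\xi)|(1+|\xi|)^\alpha<\infty\Big\}$$
and its subalgebra $\A_\alpha^+$ of functions that extend holomorphically to $\D$. For a closed set $E\subset\T$ and a nonzero closed ideal $I$ of $\A^+_\alpha$, we write:
\begin{itemize}
\item $I_\alpha(E)$ for the ideal of functions in $\A_\alpha$ whose derivatives of order $0\le j\leq\alpha$ vanish on $E$;
\item $J_\alpha(E)$ for the closure in $\A_\alpha$ of the functions vanishing near $E$;
\item $Z_I\subset\overline\D$ for the common zero set of $I$, and $U_I$ for the greatest common divisor of the inner factors of its nonzero elements;
\item $\widetilde I=\{g\in\A_\alpha^+:\ g|_{Z_I}=0,\ g/U_I\in H^\infty\}$.
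\end{itemize}
We also write $Z_f$ for the zero set of $f$, $[f]$ for the closed ideal it generates, and $I^s$ for the span of the products of $s$ elements of $I$.

To what extent is a closed ideal determined by its zeros and its inner factor? In the disc algebra it is determined completely, by the Beurling--Rudin theorem \cite{Ru}. Once zeros of derivatives are counted, the same holds in $A^\infty=H^\infty\cap C^\infty(\overline\D)$ and in many algebras of H\"older and Sobolev type \cite{TW,Ko,Sh}. For $\A_\alpha^+$, such results are known when the zero set is a point \cite{Ka3}, a countable set \cite{BG,AZ} or a special Cantor set \cite{ESZ}; see also \cite{Za}. Following Hedenmalm \cite{He}, Bouya, El-Fallah and Kellay studied the algebra $\A^+_{\alpha,\alpha'}$ of the bidisc, defined by the weight $(1+n)^\alpha(1+m)^{\alpha'}$, and proved the following.

\begin{known}[\cite{BEK}]
Suppose that $0\leq\alpha<1$, $0<\alpha'<1$, and that $f\in\A^+_{\alpha,\alpha'}$ has zero set $\{1\}\times\overline\D$. Then $[f]$ contains every function vanishing on $Z_f$ exactly when all the slices $f(\cdot,w)$ are outer.
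\end{known}

For general zero sets one meets the problem of spectral synthesis, that is, whether $I_\alpha(E)=J_\alpha(E)$. For $\alpha=0$ this equality can fail, by Malliavin's theorem \cite{Ma}, and the ideals of $\A_0^+$ have further pathologies \cite{Es}. These examples depend on a lack of regularity. The Beurling--Pollard theorem \cite{Po,Ka2} says that a function of $\A_0$ which is H\"older of order $1/2$ is synthesizable, and Kahane \cite{Ka1} showed that this exponent cannot be lowered. One could therefore hope that synthesis returns when $\alpha$ is large. Our first theorem shows that it never does, and gives the exact threshold.

\begin{thm}\label{t1}
Let $0<\alpha\leq\beta$ and let $s\geq1$ be an integer. The inclusion
$$I_\beta(E)^s\subset J_\alpha(E)$$
holds for every closed set $E\subset\T$ if and only if $s\beta\geq\alpha+\frac12$.
\end{thm}

Taking $\beta=\alpha$, we obtain Malliavin's theorem for all these weights.

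\begin{cor}\label{c1}
For every $\alpha>0$ there is a closed set $E\subset\T$ such that $I_\alpha(E)\neq J_\alpha(E)$. The least $s$ such that $I_\alpha(E)^s\subset J_\alpha(E)$ for all $E$ is $1+\lceil1/(2\alpha)\rceil$.
\end{cor}

The point derivations which exist for $\alpha\geq1$ play no role here, since they vanish on $I_\alpha(E)$. Sufficiency in Theorem \ref{t1} is the classical Beurling--Pollard argument, and the new part is necessity. Malliavin's method tolerates a small weight, so we do not claim that the mere failure of synthesis is new for small $\alpha$. We know of no earlier example for large $\alpha$, and of no earlier determination of the threshold for $\alpha>0$.

The second theorem concerns all closed ideals of the analytic algebras, with no hypothesis on their zero sets.

\begin{thm}\label{t2}
Let $\alpha>0$ and let $s\geq1$ be an integer.
\begin{enumerate}
\item If $s\min(\alpha,1)>\alpha+\frac12$, then every nonzero closed ideal $I$ of $\A_\alpha^+$ satisfies
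$$\widetilde I^{\,s}\subset I\subset\widetilde I.$$
\item If $s\alpha<\alpha+\frac12$, there are an outer function $F\in A^\infty$, all of whose derivatives vanish on $E=Z_F$, and a function $g\in\A_\alpha^+\cap I_\alpha(E)$ such that $g^s\notin[F]$ in $\A_\alpha^+$.
\end{enumerate}
\end{thm}

By (2) with $s=1$, no $\A_\alpha^+$ admits a description of its closed ideals by inner factors and zeros of derivatives. For $0<\alpha\leq1$ and $1/(2\alpha)\notin\Z$, the best exponent in (1) is exactly $2+\lfloor1/(2\alpha)\rfloor$. When $1/(2\alpha)$ is an integer, we leave open the single value $s=1+1/(2\alpha)$. We do not claim that (1) is optimal for $\alpha>1$.

It also follows that the criterion of \cite{BEK} does not extend to general zero sets.

\begin{cor}\label{c2}
For $\alpha,\alpha'\in(0,1)$ there is a smooth $f\in\A^+_{\alpha,\alpha'}$, with zero set of the form $E\times\overline\D$ and with all slices $f(\cdot,w)$ outer, such that $[f]$ is not the ideal of all functions vanishing on $Z_f$.
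\end{cor}

The distribution that we construct to prove Theorem \ref{t1} is a substitute for Malliavin's $\delta^{(s)}(f)$. It is built from finite differences between level sets of random counting functions. The use of randomness in this subject goes back to Kahane \cite{Ka1,Ka2}, and the use of independent digits is in the spirit of Varopoulos \cite{Va}. With a polynomial weight, every scale requires its own cancellation, and there are too few digits to give each scale independent ones. We therefore use the same digits repeatedly, reading them modulo different primes. This is carried out in Section 2. Sections 3 and 4 contain the proofs of the two theorems.

\section{Random measures on a Cantor set}

In this section we fix $0<\alpha\leq\beta$ and $s\geq1$ with $s\beta<\alpha+\frac12$. Choose a real number $\gamma$ and integers $D,m\geq2$ and $r\geq\alpha$ such that
$$\beta+\frac1D<\gamma,\qquad s\gamma<\alpha+\frac12-\frac1m,\qquad m\alpha>1.$$
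Put $\kappa=1/(4r+4)$. Fix $\phi\in C^\infty(\T)$ equal to $1$ near $[0,\kappa]$ and to $0$ near $[2\kappa,1/2]$. For an integer $b$, set
$$q=(4r+4)b,\qquad W=\lfloor q^\gamma\rfloor,\qquad n=sDW.$$
Since $\phi$ does not depend on $b$, we can fix $b$ so large that
\begin{equation}\label{par}
W\geq2,\qquad \|\phi\|_\beta\,q^{\beta+1/D}<W,\qquad W^s<b^{1/2}q^{\alpha-1/m}.
\end{equation}
In Sections 2 and 3, the letter $C$ denotes deterministic constants which may depend on these parameters.

\subsection{The function $f$}
Let $K$ be the set of points $x=\sum_{k\geq1}d_kq^{-k}$ with digits
$$d_k\in\{d+2jb:\ 0\leq d<b,\ 0\leq j\leq r\}.$$
Then $K\subset[0,1/2]$, and $qK\subset K$ in $\T$. A digit is called \emph{small} if it is less than $b$. Let $K_0\subset K$ be the set of points having only small digits, and let $\mu$ be the probability measure on $K_0$ for which the digits are independent and uniform. For $x\in K$ put
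$$N_k(x)=\sum_{j\leq k}d_jq^{k-j}.$$
Thus $0\le N_k(x)<q^k$ and $q^kx-N_k(x)\in[0,1/2]$.

\begin{lem}\label{l1}
Let $k,p\geq1$ and $\varphi:\Z/p\Z\to\{0,1\}$. There is $G\in C^\infty(\T)$, locally constant near $K$, such that
$$\|G\|_\beta\leq Cp\,\|\phi\|_\beta^k\,q^{k\beta}$$
and such that, for $x\in K$, $G(x)=\varphi(N_k(x))$ if $d_1,\dots,d_k$ are small and $G(x)=0$ otherwise.
\end{lem}

\begin{proof}
The norm $\|g\|_{(k)}=\sum|\widehat g(\xi)|(1+|\xi|q^{-k})^\beta$ is submultiplicative, and
$$\|g\|_\beta\leq q^{k\beta}\|g\|_{(k)},\qquad \|g(q^j\,\cdot)\|_{(k)}\leq\|g\|_\beta\quad(0\leq j\leq k).$$
Choose functions $\psi_\theta\in C^\infty(\T)$, $0\leq\theta\leq1$, bounded in $\A_\beta$, with $\psi_\theta(t)=e(\theta t)$ on $[-1/8,5/8]$. Given $\theta\in[0,1)$, write $\theta q^k=\xi+\theta'$ with $\xi\in\Z$ and $\theta'\in[0,1)$. The function
$$e(\xi x)\,\psi_{\theta'}(x)\,\overline{\psi_\theta(q^kx)}$$
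has $\|\cdot\|_{(k)}$-norm at most $C$. Near each $x_0\in K$ it is constant and equal to $e(\theta N_k(x_0))$.

Expand $\varphi$ in the $p$ characters of $\Z/p\Z$, whose coefficients have modulus at most $1$. We obtain a function of norm at most $Cp$ which is locally constant near $K$ and equals $\varphi\circ N_k$ on $K$. Multiply it by $\prod_{j=1}^k\phi(q^{j-1}x)$. This gives $G$, because $\phi(q^{j-1}x)$ is locally constant near $K$ and equals on $K$ the indicator that $d_j$ is small.
\end{proof}

By the prime number theorem, there is $k_0>\max(s,D)$ such that, for each $k\geq k_0$, we can choose $n$ distinct primes
$$p_{k,1},\dots,p_{k,n}\in(q^{k/D},q^{(k+1)/D}].$$
All these primes are distinct and greater than $q$. Let
$$\varepsilon_{k,i}(a),\qquad k\geq k_0,\quad 1\leq i\leq n,\quad a\in\Z/p_{k,i}\Z,$$
be independent random variables, equal to $1$ with probability $k^{-2}$ and to $0$ otherwise. Define
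$$w_k(x)=\sum_{i=1}^n\varepsilon_{k,i}(N_k(x)),\qquad x\in K.$$
Let $G_k$ be the sum of the $n$ functions that Lemma \ref{l1} associates with $\varepsilon_{k,1},\dots,\varepsilon_{k,n}$, and put
$$f=\sum_{k\geq k_0}c_kG_k,\qquad c_k=(-W)^{-k}.$$
By \eqref{par}, the series converges in $\A_\beta$ and $\|f\|_\beta\leq C$ for every outcome. The derivatives of $f$ of order $1\leq j\leq\beta$ vanish on $K$. Hence
\begin{equation}\label{defE}
f\in I_\beta(E),\qquad\text{where}\quad E=\{x\in K:\ f(x)=0\}.
\end{equation}
If $l$ is the position of the first digit of $x\in K$ that is not small, with $l=\infty$ for $x\in K_0$, then
\begin{equation}\label{val}
f(x)=\sum_{k_0\leq k<l}c_kw_k(x).
\end{equation}

\subsection{Measures on the level sets}
For fixed $x$, the variables $w_k(x)$ are independent, with binomial laws
$$\pi_k(t)=\binom nt k^{-2t}(1-k^{-2})^{n-t},\qquad 0\leq t\leq n.$$
Put $h_{k,t}=\mathbf 1_{\{w_k=t\}}/\pi_k(t)$. For a finitely supported sequence $\omega=(\omega_k)_{k\geq k_0}$ in $\{0,\dots,n\}$, define
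$$\mu_\omega=\Big(\prod_{k\geq k_0}h_{k,\omega_k}\Big)\mu .$$
This is a finite measure, since $\prod_k\pi_k(\omega_k)>0$. It is carried by the closed set of points $x\in K_0$ with $w_k(x)=\omega_k$ for all $k$. By Fubini's theorem and \eqref{val},
\begin{equation}\label{mass}
\E\,\mu_\omega(\T)=1,\qquad f=\sum_kc_k\omega_k\ \text{ on }\operatorname{supp}\mu_\omega.
\end{equation}

It is convenient to encode finite differences in $\omega$ by polynomials in variables $y_k$, $k\geq k_0$. If $P=\sum P_\omega y^\omega$ has degree at most $n$ in each variable, we set $\mu[P]=\sum P_\omega\mu_\omega$. Let
$$\ell(t)=\sum_{j=1}^D\frac{(-1)^{j-1}}j(t-1)^j$$
be the Taylor polynomial of $\log t$ at $1$, and put
$$v_k=y_k\,y_{k+1}^W,\qquad S_k=\ell(v_k)-\ell(y_k)-W\ell(y_{k+1}).$$
Since $\log v_k=\log y_k+W\log y_{k+1}$, the polynomial $S_k$ vanishes to order $D+1$ at $(1,1)$. The next lemma turns this into square root cancellation over all the cells of generation $k$.

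\begin{lem}\label{l2}
Let $y^\omega$ be a monomial in at most $2s$ of the variables $y_{k_0},\dots,y_{k+1}$, such that $y^\omega S_k$ has degree at most $n$ in each variable. Then, for all $\xi\in\Z$,
$$\Big(\E\,\big|\widehat{\mu[y^\omega S_k]}(\xi)\big|^m\Big)^{1/m}\leq Ck^Cb^{-k/2},$$
where $C$ does not depend on $k$, $\omega$ or $\xi$.
\end{lem}

\begin{proof}
We condition on all the variables $\varepsilon_{j,i}(a)$ with $j\neq k,k+1$. Write
$$y_k^{\omega_k}y_{k+1}^{\omega_{k+1}}S_k=\sum_{t,t'}\sigma_{t,t'}\,y_k^ty_{k+1}^{t'}.$$
Then $\sum|\sigma_{t,t'}|\leq C$, and $\mu[y^\omega S_k]=H\Sigma\,\mu$, where
$$H=\prod_{j\neq k,k+1}h_{j,\omega_j},\qquad \Sigma=\sum_{t,t'}\sigma_{t,t'}\,h_{k,t}\,h_{k+1,t'}.$$
The function $H$ is now fixed, and the hypothesis on $\omega$ gives $0\leq H\leq Ck^C$. The vanishing of $S_k$ at $(1,1)$ gives
\begin{equation}\label{mom}
\sum_{t,t'}\sigma_{t,t'}\,Q(t,t')=0\qquad\text{for every polynomial $Q$ of degree at most $D$.}
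\end{equation}

For $j\in\{k,k+1\}$, let $\eta_{j,i}(a)$ be $\varepsilon_{j,i}(a)$ normalized to have mean $0$ and variance $1$. Then $|\eta_{j,i}(a)|\leq2j$. Products of normalized coordinates form an orthonormal basis for the product Bernoulli measure on $\{0,1\}^n$, so
$$h_{j,t}(x)=\sum_{Y\subset\{1,\dots,n\}}Q_{j,Y}(t)\prod_{i\in Y}\eta_{j,i}(N_j(x)).$$
Here $Q_{j,Y}(t)$ is the conditional expectation of the product indexed by $Y$, given that the $n$ Bernoulli variables have sum $t$. In particular $|Q_{j,Y}(t)|\leq(2j)^n$. Under the same conditioning, a product of $u$ distinct Bernoulli variables has expectation $\binom tu/\binom nu$. Hence $Q_{j,Y}$ is a polynomial in $t$ of degree at most $|Y|$. By \eqref{mom},
$$\Sigma(x)=\sum_{|Y|>D}\lambda_Y\prod_{(j,i)\in Y}\eta_{j,i}(N_j(x)),\qquad|\lambda_Y|\leq Ck^{2n},$$
where $Y$ now runs over subsets of $\{k,k+1\}\times\{1,\dots,n\}$. There are at most $4^n$ such sets, so it suffices to treat one of them.

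For a family of residues $\mathbf a=(a_{j,i})_{(j,i)\in Y}$, let
$$X_{\mathbf a}=\{x\in K_0:\ N_j(x)\equiv a_{j,i}\bmod p_{j,i}\ \text{ for all }(j,i)\in Y\}.$$
These sets partition $K_0$. We have $N_{k+1}=qN_k+d_{k+1}$, and none of the primes divides $q$. Once $d_{k+1}$ is given, the congruences therefore determine $N_k$ modulo a product of more than $D$ distinct primes. This product exceeds $q^k$, so they determine $N_k$ itself. It follows that $\mu(X_{\mathbf a})\leq b^{-k}$.

Apart from the factor $\lambda_Y$, the contribution of $Y$ to the Fourier coefficient is
\begin{equation}\label{chaos}
\sum_{\mathbf a}\Gamma_{\mathbf a}\prod_{(j,i)\in Y}\eta_{j,i}(a_{j,i}),
\qquad\Gamma_{\mathbf a}=\int_{X_{\mathbf a}}H(x)e(-\xi x)\,d\mu(x),
\end{equation}
and $\sum|\Gamma_{\mathbf a}|^2\leq\|H\|_\infty^2b^{-k}$.

Suppose that $\eta_a$ are independent centered variables bounded by $B$, and that the family $(V_a)$ is independent of them. The Marcinkiewicz--Zygmund and Minkowski inequalities give
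$$\Big\|\sum_a\eta_aV_a\Big\|_{L^m}\leq C_mB\Big(\sum_a\|V_a\|_{L^m}^2\Big)^{1/2}.$$
Apply this successively to the $|Y|\leq2n$ independent families in \eqref{chaos}. The conditional $L^m$ norm of \eqref{chaos} is then at most $Ck^{2n}\|H\|_\infty b^{-k/2}$. This bound is uniform in the conditioning, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t1}}

The dual $\A_\alpha^*$ is the space of distributions $T$ with
$$\|T\|_*=\sup_{\xi}|\widehat T(\xi)|(1+|\xi|)^{-\alpha}<\infty.$$
The annihilator of $J_\alpha(E)$ consists of those which are supported in $E$.

\subsection{Sufficiency}
Suppose that $s\beta\geq\alpha+\frac12$, and let $g\in I_\beta(E)$. Put $k=\lfloor\beta\rfloor$. Taylor's formula gives, for $x\in E$,
$$|g(x+t)|\leq C\sum_\xi|\widehat g(\xi)|\min(|\xi t|^k,|\xi t|^{k+1}).$$
By dominated convergence, the right side is $o(|t|^\beta)$. So a product $h$ of $s$ elements of $I_\beta(E)$ is $o(\delta^{s\beta})$ on the $\delta$-neighbourhood of $E$.

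Let $T\in\A_\alpha^*$ be supported in $E$, and let $T_\delta$ be its regularization by a smooth bump of width $\delta$. Then $T_\delta$ is supported in that neighbourhood, and $\|T_\delta\|_{L^2}=O(\delta^{-\alpha-1/2})$ by Parseval's identity. Therefore
$$\langle T,h\rangle=\lim_{\delta\to0}\int_\T T_\delta\,h=0,$$
and $h\in J_\alpha(E)$ by the Hahn--Banach theorem.

\subsection{Necessity}
Suppose that $s\beta<\alpha+\frac12$, and keep the notation of Section 2. We construct a random $T\in\A_\alpha^*$, supported in the set $E$ of \eqref{defE}, such that $\E\langle T,f^s\rangle=s!$.

For $k\geq k_0$, put
$$L_k=\sum_{k_0\leq j<k}(-W)^j\ell(v_j)+(-W)^k\ell(y_k).$$
Then $L_{k+1}-L_k=(-W)^kS_k$, and hence
\begin{equation}\label{tel}
L_{k+1}^s-L_k^s=R_kS_k,\qquad R_k=(-W)^k\sum_{j=0}^{s-1}L_{k+1}^jL_k^{s-1-j}.
\end{equation}
Write $R_k=\sum_\omega R_{k,\omega}y^\omega$. Since $W\geq2$, we have
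\begin{equation}\label{Rk}
\sum_\omega|R_{k,\omega}|\leq CW^{sk}.
\end{equation}
Each monomial $y^\omega$ of $R_k$ is a product of $s-1$ factors. Each factor is a power, with exponent at most $D$, of one of $v_{k_0},\dots,v_k,y_k,y_{k+1}$. Thus $y^\omega S_k$ satisfies the hypotheses of Lemma \ref{l2}, because $n=sDW$. Likewise $L_k^s$ has degree at most $n$ in each variable.

\smallskip
\emph{Removal of the low frequencies.}
Fix such a factorization of each monomial $y^\omega$ of $R_k$. We can choose an integer $l=l(k,\omega)$, with $k-s<l\leq k$, such that $v_{l-1}$ does not occur in it. Since $c_j+Wc_{j+1}=0$ for all $j$, every monomial $y^{\omega'}$ of $y^\omega S_k$ then satisfies
\begin{equation}\label{cut}
\sum_{k_0\le j<l}c_j\omega'_j=0.
\end{equation}
Let $\rho_l$ be the $r$-th convolution power of $\delta_0-\delta_{2bq^{-l}}$. The measure $\rho_l*\mu_{\omega'}-\mu_{\omega'}$ is a combination of the translates of $\mu_{\omega'}$ by $2jbq^{-l}$, $1\leq j\leq r$. Such a translation maps $K_0$ into $K$ and changes only the $l$-th digit, which is then no longer small. By \eqref{val} and \eqref{cut}, these translates are supported in $E$.

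For $J\geq k_0$, define the measure
$$T_J=\mu[L_{k_0}^s]+\sum_{k_0\leq k<J}\ \sum_\omega R_{k,\omega}\;\rho_{l(k,\omega)}*\mu[y^\omega S_k].$$
By \eqref{tel} and the preceding paragraph,
\begin{equation}\label{supp}
T_J-\mu[L_J^s]\quad\text{is supported in }E.
\end{equation}

\smallskip
\emph{Convergence.}
For $k-s<l\leq k$ we have $|\widehat{\rho_l}(\xi)|\leq C\min(1,|\xi|q^{-k})^r$. Since $r\geq\alpha$ and $m\alpha>1$,
$$\sum_{\xi\in\Z}\frac{|\widehat{\rho_l}(\xi)|^m}{(1+|\xi|)^{m\alpha}}\leq Cq^{k(1-m\alpha)}.$$
We bound the supremum over $\xi$ by the $\ell^m$ norm and apply Lemma \ref{l2}. This gives
$$\E\,\|\rho_l*\mu[y^\omega S_k]\|_*\leq Ck^Cb^{-k/2}q^{-k(\alpha-1/m)}.$$
Together with \eqref{Rk}, it yields
$$\E\,\|T_{k+1}-T_k\|_*\leq Ck^C\Big(\frac{W^s}{b^{1/2}q^{\alpha-1/m}}\Big)^k,$$
which is summable by \eqref{par}. Hence $T_J$ converges almost surely in $\A_\alpha^*$ to some $T$, and $\E\|T-T_J\|_*\to0$.

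\smallskip
\emph{The support.}
A monomial of $L_J^s$ is a product of powers of the $v_j$ and of $y_J^t$, with $t\leq sD$. By \eqref{mass}, $f=tc_J$ on the support of the corresponding measure. In view of \eqref{supp}, $T_J$ is supported in
$$\{x\in K:\ |f(x)|\leq sDW^{-J}\}.$$
These compact sets decrease to $E$, so $T$ is supported in $E$.

\smallskip
\emph{The value on $f^s$.}
Write $L_J^s=\sum P_\omega y^\omega$. By \eqref{supp} and \eqref{mass},
$$\E\langle T_J,f^s\rangle=\sum_\omega P_\omega\Big(\sum_kc_k\omega_k\Big)^s
=\frac{d^s}{dt^s}\Big|_{t=0}L_J\big((e^{c_kt})_k\big)^s.$$
The substitution $y_k=e^{c_kt}$ makes every $v_j$ equal to $1$. It therefore turns $L_J$ into
$$(-W)^J\ell(e^{c_Jt})=t+O(t^2),$$
and so $\E\langle T_J,f^s\rangle=s!$. Since $\|f^s\|_\alpha\leq C$ for every outcome, we may let $J\to\infty$ to obtain $\E\langle T,f^s\rangle=s!$.

Consequently there is an outcome for which $T\in\A_\alpha^*$ is supported in $E$ and $\langle T,f^s\rangle\neq0$. For this outcome, $f\in I_\beta(E)$ and $f^s\notin J_\alpha(E)$. This proves Theorem \ref{t1} and Corollary \ref{c1}. \qed

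\section{Proof of Theorem \ref{t2}}

For part (1) we use Carleman's resolvent method, as in \cite{TW,Ko,Do,BEK}. The boundary estimate \eqref{rough} below is of a type due to Taylor and Williams \cite{TW}. The exponent in the theorem comes from improving it to a mean square estimate on the level sets of $g$.

Let $I$ be a nonzero proper closed ideal of $\A_\alpha^+$, and write $Z=Z_I$, $U=U_I$ and $\tau=\min(\alpha,1)$. Every function of $\A_\alpha^+$ is H\"older of order $\tau$ on $\overline\D$. Let $\nu$ be a functional of norm at most $1$ on $\A_\alpha^+/I$, which we also regard as a functional on $\A_\alpha^+$. The class $u$ of $z$ has spectrum $Z$, so
$$\Phi(\lambda)=\nu\big((\lambda-u)^{-1}\big)$$
is holomorphic on $\C\setminus Z$. For $|\lambda|>1$ we have $\Phi(\lambda)=\sum_{k\ge0}\nu(z^k)\lambda^{-k-1}$, with $|\nu(z^k)|\leq(1+k)^\alpha$. Thus, for $0<\delta\leq1$,
\begin{equation}\label{out}
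\begin{gathered}
\sup_{\zeta\in\T}|\Phi((1+\delta)\zeta)|\leq C\delta^{-\alpha-1},\\
\int_\T|\Phi((1+\delta)\zeta)|^2|d\zeta|\leq C\delta^{-2\alpha-1}.
\end{gathered}
\end{equation}
For $f\in I$ and $\lambda\in\D\setminus Z$, the product $f(\lambda)\Phi(\lambda)$ is the value of $\nu$ at $(f(z)-f(\lambda))/(z-\lambda)$. Hence
\begin{equation}\label{in}
|f(\lambda)\Phi(\lambda)|\leq\frac{\|f\|_\alpha}{1-|\lambda|}.
\end{equation}
We write $D(\zeta,t)$ for the disc of centre $\zeta$ and radius $t$, and $\mathcal N^+$ for the Smirnov class of $\D$. From now on, constants may depend on the functions under consideration.

\begin{lem}\label{l3}
Let $X\subset\T$ be measurable, $0<t\leq1$, $M\geq1$ and $\delta=t/(8M)$. Suppose that, for each $\zeta\in X$, the disc $D(\zeta,t)$ does not meet $Z$ and $\log|\Phi|\leq M$ on it. Then
\begin{align*}
|\Phi(\rho\zeta)|&\leq C\delta^{-\alpha-1}&&(\zeta\in X,\ |\rho-1|\leq\delta/2),\\
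\int_X|\Phi(\rho\zeta)|^2|d\zeta|&\leq C\delta^{-2\alpha-1}&&(1\leq\rho\leq2),
\end{align*}
where $C$ depends only on $\alpha$.
\end{lem}

\begin{proof}
Let $P$ denote the Poisson integral for the disc $\{|\lambda|<1+\delta\}$, and let $\Omega$ be the intersection of this disc with $D(\zeta,t)$. The function $\log^+|\Phi|-P[\log^+|\Phi|]$ is subharmonic and at most $M$ in $\Omega$. It vanishes on the boundary arc where $|\lambda|=1+\delta$.

For $|\rho-1|\leq\delta/2$, the rest of $\partial\Omega$ has harmonic measure $O(\delta/t)=O(1/M)$ at $\rho\zeta$. The maximum principle and Jensen's inequality give
$$|\Phi(\rho\zeta)|^2\leq C\,P[1+|\Phi|^2](\rho\zeta).$$
For these $\rho$, both estimates follow from \eqref{out}, the second after integration in $\zeta$. For $\rho\geq1+\delta/2$, the second estimate follows directly from \eqref{out}.
\end{proof}

We shall twice use the following observation:
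\begin{equation}\label{gcd}
\text{if $f^k\Phi\in\mathcal N^+$ for all $f\in I$, then $U^k\Phi\in\mathcal N^+$.}
\end{equation}
Indeed, if $\Phi\not\equiv0$ in $\D$, write $\Phi=h/V$, where $h\in\mathcal N^+$ and $V$ is an inner function coprime to the inner factor of $h$. Then $V$ divides the inner factor of $f^k$ for each nonzero $f\in I$, so it divides $U^k$.

\begin{lem}\label{l4}
There is an integer $N$ such that $g^N\Phi\in H^\infty$ for all $g\in\widetilde I$.
\end{lem}

\begin{proof}
Fix a nonzero $f_0\in I$ with $\|f_0\|_\alpha\leq1$. By \eqref{out} and \eqref{in}, we have almost everywhere in $\{|\lambda|<2\}$
$$\log|\Phi(\lambda)|\leq C+(\alpha+1)\log\frac1{\big||\lambda|-1\big|}+\mathbf 1_\D(\lambda)\log\frac1{|f_0(\lambda)|}.$$
Let $\zeta\in\T\setminus Z$ and $d=\dist(\zeta,Z)$. The circular means of $\log|f_0|$ increase with the radius. Hence the area integral of $\log(1/|f_0|)$ over $\{1-d/4<|\lambda|<1\}$ is at most $Cd$. Averaging the subharmonic function $\log|\Phi|$ over discs of radius $d/8$, we find that $\log|\Phi|\leq C/d$ on $D(\zeta,d/8)$. By Lemma \ref{l3}, there is a small $c>0$ such that
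\begin{equation}\label{rough}
|\Phi(\rho\zeta)|\leq Cd^{-2\alpha-2},\qquad 1-cd^2\leq\rho\leq1.
\end{equation}

Choose $N$ with $(N-1)\tau\geq2\alpha+2$. Let $f\in I$ and $\lambda=\rho\zeta\in\D\setminus Z$, with $d=\dist(\zeta,Z)$ as before. If $1-\rho\leq cd^2$, then $|f(\lambda)|\leq Cd^\tau$, and \eqref{rough} bounds $f^N\Phi$ at $\lambda$. Otherwise $|f(\lambda)|\leq C(1-\rho)^{\tau/2}$, and \eqref{in} bounds it. The set $Z\cap\D$ is discrete, so $f^N\Phi\in H^\infty$.

By \eqref{gcd}, $g^N\Phi\in\mathcal N^+$ for each $g\in\widetilde I$. Its boundary values are bounded, by \eqref{rough} and because $Z\cap\T$ has measure zero. Hence $g^N\Phi\in H^\infty$.
\end{proof}

\noindent\textbf{Proof of part (1).}
The inclusion $I\subset\widetilde I$ is clear. By polarization and the Hahn--Banach theorem, it remains to prove that $\nu(g^s)=0$ for $g\in\widetilde I$. We may suppose that $0<\|g\|_\alpha\leq1$. Put
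$$X_j=\{\zeta\in\T:\ 2^{-(j+1)\tau}<|g(\zeta)|\leq2^{-j\tau}\},\qquad j\geq0.$$
For some small $c>0$ and every $\zeta\in X_j$, H\"older continuity gives $|g|\geq c2^{-j\tau}$ on $\overline\D\cap D(\zeta,2c2^{-j})$. In particular, the disc $D(\zeta,2c2^{-j})$ does not meet $Z$.

On the part of this disc inside $\D$, Lemma \ref{l4} gives $|\Phi|\leq C2^{jN\tau}$. On the part outside $\overline\D$, we have \eqref{out}. Averaging $\log|\Phi|$ again, we get
$$\log|\Phi|\leq C(j+1)\qquad\text{on }D(\zeta,c2^{-j}).$$
Lemma \ref{l3} and the Cauchy--Schwarz inequality now give, uniformly for $1\leq\rho\leq2$,
$$\int_{X_j}|g(\zeta)^s\Phi(\rho\zeta)|\,|d\zeta|\leq C\,2^{-js\tau}\big((j+1)2^j\big)^{\alpha+1/2}.$$
The right side is summable, since $s\tau>\alpha+\frac12$. On each $X_j$, $\Phi(\rho\zeta)$ tends uniformly to $\Phi(\zeta)$ as $\rho\downarrow1$. Hence $g^s\Phi(\rho\,\cdot)\to g^s\Phi$ in $L^1(\T)$.

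For $h\in\A_\alpha^+$ we have
$$\frac1{2\pi i}\int_\T h(\zeta)\Phi(\rho\zeta)\,d\zeta=\sum_{k\ge0}\widehat h(k)\nu(z^k)\rho^{-k-1}\longrightarrow\nu(h).$$
It follows that, for all $g\in\widetilde I$ and $k\geq0$,
\begin{equation}\label{rep}
\nu(z^kg^s)=\frac1{2\pi i}\int_\T\zeta^kg(\zeta)^s\Phi(\zeta)\,d\zeta.
\end{equation}

First take $g=f\in I$. The left side of \eqref{rep} is then zero, so $f^s\Phi$ has the boundary values of an $H^1$ function. By Lemma \ref{l4}, $\Phi$ is a quotient of bounded holomorphic functions in $\D$, and such quotients are determined by their boundary values. Thus $f^s\Phi\in H^1$ for all $f\in I$, and \eqref{gcd} gives $U^s\Phi\in\mathcal N^+$.

For general $g\in\widetilde I$, the function $g^s\Phi$ therefore belongs to $\mathcal N^+$. It has integrable boundary values, so it lies in $H^1$. Formula \eqref{rep} with $k=0$ gives $\nu(g^s)=0$. \qed

\medskip
\noindent\textbf{Proof of part (2).}
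We use the following theorem \cite{TW}. Let $X\subset\T$ be closed and nonempty, with $\log\dist(\cdot,X)\in L^1(\T)$. Then there is an outer function $F_X\in A^\infty$ with zero set $X$, all of whose derivatives vanish on $X$. We normalize it by $F_X(0)=1$.

Section 3, with $\beta=\alpha$, provides $E\subset K$ and $f\in I_\alpha(E)$ such that $f^s\notin J_\alpha(E)$. For every $k$, the set $K$ is covered by $(q/4)^k$ arcs of length $q^{-k}$. So the theorem applies to $K$, and hence also to $E$.

For an integer $\xi<0$, let $k\geq0$ be the least integer with $q^k\geq|\xi|$, and put
$$B_\xi(z)=z^\xi F_K(z^{q^k}).$$
Then $z^\xi-B_\xi\in\A_\alpha^+$ and $\|B_\xi\|_\alpha\leq C|\xi|^\alpha$. Since $qK\subset K$, the smooth function $B_\xi$ vanishes on $E$ with all its derivatives. By the sufficiency part of Theorem \ref{t1}, it belongs to $J_\alpha(E)$, and so does $F=F_E$. Consequently
$$g=f-\sum_{\xi<0}\widehat f(\xi)B_\xi$$
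belongs to $\A_\alpha^+$, and $g-f\in J_\alpha(E)$. Thus $g\in I_\alpha(E)$ and $g^s\notin J_\alpha(E)$. Since $[F]\subset J_\alpha(E)$, we conclude that $g^s\notin[F]$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{c2}.}
Take $F$ and $g$ from part (2) with $s=1$, and set $f(z,w)=F(z)$. The function $(z,w)\mapsto g(z)$ vanishes on $Z_f=E\times\overline\D$. It does not belong to $[f]$, because restriction to $w=0$ maps $[f]$ into $[F]$. \qed

\end{document}
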